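# BEST POSSIBLE RATE OF CONVERGENCE OF THE OPERATOR METHOD FOR NON-LINEAR EQUATIONS OF THE HARTREE-FOCK TYPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence of the operator method is studied for the strong coupling polaron and for the Hartree-Fock equation of helium. With $N$ basis functions of one frequency, the energy error is at least $\exp(-CN^{2/3})$, however the frequency is chosen. An explicit basis with many frequencies reduces the error to $\exp[-(\pi^2-o(1))N/\ln N]$. No choice of frequencies, real or complex, gives less than $\exp(-CN/\ln N)$. The order $N/\ln N$ is therefore optimal, and geometric convergence is impossible.

## I. INTRODUCTION

Le Anh Thu and Komarov [1] applied the operator method (OM) to two non-linear problems. They expanded the wavefunction in four-dimensional oscillator states of a single frequency $\omega$, that is, in Laguerre (Coulomb-Sturmian) functions. They found $-0.1085128052\,\alpha^2$ for the polaron energy and $-2.861679995$ for the Hartree-Fock energy of helium. Convergence was observed numerically, without an error estimate.

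Such bases have since been used in high-precision calculations for two-electron ions [2] and in empirical convergence studies for heavier atoms [3]. On the theoretical side, the Galerkin error in non-linear eigenvalue problems has been related to the error of best approximation [4]. It is also known that a non-linearity can create complex singularities of the solution [5]. For analytic functions, Laguerre and Hermite expansions of fixed scale typically converge as $\exp(-c\sqrt N)$ [6]. Hu and Yu [7] showed that tuning the scale gives $\exp(-cN^{2/3})$ for a function that is analytic in a strip and has Gaussian decay. The present wavefunctions are of this kind in the oscillator variable $\sqrt r$.

To our knowledge, no faster rate and no lower bound for the error has been established for these equations in exponential bases. In this work we go beyond the rate $N^{2/3}$ and find the best order attainable with arbitrary frequencies:

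(i) for the polaron in the strong coupling limit (section II);

(ii) for helium and all two-electron ions with $Z>1$ (section III).

Several of the tools are borrowed. Geometric sequences of exponents are familiar from even-tempered bases [8] and from rational approximation [9]. Series in powers of a decaying exponential are standard for non-linear differential equations [10], and the leading term for the polaron is given in [11]. Localizing a contour integral near the maximum of the integrand follows the idea of Stahl and of Gonchar and Rakhmanov [12]. The main new step is a lower bound, uniform along the cut, for the jump of the Laplace transform of the solution.

## II. THE OPERATOR METHOD IN THE POLARON PROBLEM

Let $u=\sqrt{4\pi}\,r\Psi$ be the reduced radial function. The polaron energy $E$, in units of $\alpha^2$, is the minimum of

$$\mathcal E[u]=\frac12\int u'^2dr-Z\int\frac{u^2}{r}dr+\frac g2\,D(u^2),\qquad D(f)=\iint\frac{f(r)f(s)}{\max(r,s)}\,dr\,ds, \tag{1}$$

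over real $u\in H^1_0(0,\infty)$ with $\int u^2dr=1$, for $Z=0$ and $g=-\sqrt2$. We keep $Z$ and $g$ in the formulae for use in section III. The minimizer is unique up to sign [13]. It satisfies

$$u''=\Big(\kappa^2-\frac{2\kappa\nu}{r}-2gh\Big)u,\qquad h(r)=\frac1r\int_r^\infty\frac{s-r}{s}\,u^2(s)\,ds,\qquad \kappa\nu=Z-g, \tag{2}$$

where $-\kappa^2/2$ is the orbital energy. Since $h>0$, comparison with the Coulomb problem gives $\kappa^2<2$. The virial theorem gives $\kappa^2=-6E$, and an exponential trial function gives $E\le-25/256$. Hence $1<\nu<2$ (see also [11]).

Take frequencies $\zeta_0,\dots,\zeta_N$ with positive real parts. Repetitions are allowed, and complex values occur in conjugate pairs. Let $V$ be the $N$-dimensional space of real functions such that

$$\prod_{j=0}^N\Big(\frac d{dr}+\zeta_j\Big)v=0,\qquad v(0)=0. \tag{3}$$

If all $\zeta_j=\omega$, this is the span of the first $N$ basis functions $re^{-\omega r}L_n^1(2\omega r)$ of [1]. A union of such bases with different $\omega$ and $N$ functions in all lies in a space (3) of dimension less than $2N$. The matrix elements remain elementary. For example, those of $D$ follow by differentiation from

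$$\iint\frac{e^{-ar-bs}}{\max(r,s)}\,dr\,ds=\frac1a\ln\Big(1+\frac ab\Big)+\frac1b\ln\Big(1+\frac ba\Big).$$

Let $\Delta(V)$ be the minimum of (1) over normalized functions in $V$, minus $E$. Below, $C$ and $c$ are positive constants that do not depend on $N$ or on the frequencies.

**Theorem.** *The following hold for all sufficiently large $N$.*

*(a) Put $M=\lfloor N/(\ln N)^{1/4}\rfloor$ and $S=N/(\ln N)^{1/2}$. Take $\zeta_0=1$, take $M$ frequencies equal to $S$, and let the other $N-M$ form a geometric progression from $1/\ln N$ to $N$. Then*

$$\Delta(V)\le\exp\Big[-(\pi^2-o(1))\frac N{\ln N}\Big]. \tag{4}$$

*(b) For every choice of frequencies,*

$$\Delta(V)\ge\exp\Big[-C\frac N{\ln N}\Big]. \tag{5}$$

*(c) If all frequencies equal $\omega$, then for every $\omega>0$,*

$$\Delta(V)\ge\exp(-CN^{2/3}). \tag{6}$$

*For fixed $\omega$ one has $\Delta(V)\ge\exp(-C_\omega\sqrt N)$.*

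**Reduction to an approximation problem.** Let $d(V)$ be the $H^1$ distance from $u$ to $V$. We first show that

$$c\,d(V)^2\le\Delta(V)\le C\,d(V)^2, \tag{7}$$

where the upper bound is for small $d(V)$. Write (2) as $\mathcal Hu=0$, with

$$\mathcal H=-\frac12\frac{d^2}{dr^2}+\frac{\kappa^2}2-\frac{\kappa\nu}r-gh.$$

For normalized $v$,

$$\mathcal E[v]-E=\langle v-u,\mathcal H(v-u)\rangle+\frac g2D(v^2-u^2). \tag{8}$$

Together with Hardy's inequality this gives the upper bound.

The second variation is $\langle\varphi,\mathcal L\varphi\rangle=\langle\varphi,\mathcal H\varphi\rangle+2gD(u\varphi)$, and it is non-negative for $\varphi\perp u$. By Lenzmann's theorem [14], $\mathcal L$ has no radial zero mode. Scaling gives $\mathcal L(u+ru')=-\kappa^2u$. If the second variation vanishes at some $\varphi\perp u$, then $\mathcal L\varphi$ is proportional to $u$, so $\varphi$ is proportional to $u+ru'$. Since $\langle u,u+ru'\rangle=1/2$, this forces $\varphi=0$.

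The potential terms are compact forms on $H^1_0$, so the second variation is at least $c\|\varphi\|_{H^1}^2$ for $\varphi\perp u$. This proves the lower bound in (7) near $\pm u$. Elsewhere it follows from uniqueness, the compactness of radial minimizing sequences [13], and $\mathcal E[v]\ge\frac14\|v'\|^2-C$.

The rest of this section uses only (2), (7) and the fact that $\nu$ is not an integer.

**The solution in the complex plane.** With $q=-2\kappa\nu-2grh$, equation (2) becomes

$$u''=(\kappa^2+q/r)\,u,\qquad q''=-2gu^2/r. \tag{9}$$

Picard iteration of the corresponding Volterra equations for $u/r$ and $q$ shows that $u$ is analytic at $r=0$. It is therefore analytic in a neighbourhood of $[0,\infty)$.

Let $\rho(r)$ be the distance from $r$ to $(-\infty,0]$, and let $\Omega=\{\rho\ge R\}$ with $R$ large. For $h=0$, equation (2) has the Whittaker solution

$$w=(2\kappa)^{-\nu}W_{\nu,1/2}(2\kappa r)=r\chi\,(1+O(1/|r|))\quad\text{in }\Omega,\qquad \chi=r^{\nu-1}e^{-\kappa r}.$$

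Since $h$ is exponentially small, $\varphi=u/w$ tends to a limit $A\neq0$ as $r\to+\infty$. Define $\mathcal If(r)=\int_0^\infty f(r+s)\,ds$. Then

$$\varphi=A-2g\,\mathcal I\big[w^{-2}\mathcal I[w^2h\varphi]\big],\qquad h=r^{-1}\mathcal I\mathcal I[r^{-1}w^2\varphi^2].$$

By contraction, this system has only one bounded solution at large real $r$. We seek it in the form $\varphi=\sum_kA^{2k+1}(-2g)^k\varphi_k$ with $\varphi_0=1$, which gives

$$h_k=r^{-1}\mathcal I\mathcal I\Big[r^{-1}w^2\!\!\sum_{i+j=k-1}\!\!\varphi_i\varphi_j\Big],\qquad \varphi_k=\mathcal I\Big[w^{-2}\mathcal I\Big[w^2\sum_{i=1}^kh_i\varphi_{k-i}\Big]\Big]. \tag{10}$$

For $r\in\Omega$ and $s\ge0$ we have $\rho(r+s)\ge\rho(r)$ and $|\ln(1+s/r)|\le s/\rho(r)$. Hence, for $j\ge1$ and $0\le p\le2$,

$$\mathcal I\big[r^p\chi^{2j}(1+e)\big]=\frac{r^p\chi^{2j}}{2j\kappa}(1+\tilde e),\qquad 1+|\tilde e(r)|\le\Big(1+\frac C\rho\Big)\Big(1+\sup_{s\ge0}|e(r+s)|\Big),$$

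with $C$ independent of $j$. The leading terms of (10) are thus $h_k\approx b_k\chi^{2k}$ and $\varphi_k\approx a_k\chi^{2k}$, where $a_0=1$ and

$$b_k=\frac1{4k^2\kappa^2}\sum_{i+j=k-1}a_ia_j,\qquad a_k=\frac1{4k(k+1)\kappa^2}\sum_{i=1}^kb_ia_{k-i}.$$

All these numbers are positive, so the sums in (10) do not enlarge relative errors. Each integration and each factor $w^{\pm2}$ costs one factor $1+C/\rho$, which makes seven such factors per order.

Keeping only the term $i=1$ gives $a_k\ge(Ck)^{-2k}$. Comparison with the Taylor coefficients of the solution of $a=1+Cya^3$ gives $a_k\le C^k$. We obtain

$$u=\sum_{k\ge0}u_k,\qquad u_k=c_k\,r^{\nu_k}e^{-t_kr}(1+e_k(r)),\qquad t_k=(2k+1)\kappa,\quad \nu_k=\nu+2k(\nu-1), \tag{11}$$

where each $u_k$ is analytic in $\Omega$ and

$$|e_k|\le(1+C/\rho)^{7k+1}-1,\qquad (C(k+1))^{-2k-1}\le|c_k|\le C^{k+1}. \tag{12}$$

The series converges wherever $|\chi|$ is small. In particular, $u$ is analytic and exponentially small at large $|r|$ in every sector $|\arg r|\le\pi/2-\varepsilon$.

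**The Laplace transform and its jump.** Fix $r_0\ge R$ so large that $|u_k(r)|\le C2^{-k}e^{-(k+1/2)\kappa(r-r_0)}$ for $r\ge r_0$. Put

$$F(t)=\int_{r_0}^\infty u(r)e^{t(r-r_0)}dr=\sum_kF_k(t),$$

where $F_k$ is the same integral of $u_k$. The terms with $k\ge\operatorname{Re}t/\kappa$ have a bounded sum.

For the other terms let $\tau=t-t_k$, and suppose that $\operatorname{Im}\tau\ge0$; the lower half-plane follows by conjugation. We integrate

- along the real axis, if $\operatorname{Re}\tau\le-|\tau|/2$;
- vertically upwards from $r_0$, if $\operatorname{Im}\tau\ge|\tau|/2$;
- from $r_0$ to $r_0+iR$ and then horizontally to the left, if $\operatorname{Re}\tau\ge|\tau|/2$.

On the infinite part of each path the exponential decays at a rate of at least $|\tau|/2$. The remaining factor is at most $(C|r|)^{C(k+1)}$. Hence $F$ continues analytically to the plane cut along $[\kappa,\infty)$. For $\operatorname{Re}t\ge0$, including both banks of the cut,

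$$|F(t)|\le\Big(C+C\,\frac{1+\operatorname{Re}t}{\min_k|t-t_k|}\Big)^{C(1+\operatorname{Re}t)}. \tag{13}$$

The jump $J(t)=[F(t+i0)-F(t-i0)]/2\pi i$ is real. On $(t_k,t_{k+1})$ it equals

$$J_k=\sum_{j\le k}\mu_j,\qquad \mu_j(t)=\frac{e^{-tr_0}}{2\pi i}\int_{\partial\Omega}u_j(r)e^{tr}dr,$$

where $\partial\Omega$ runs counterclockwise around the negative axis. Each $\mu_j$ is analytic for $\operatorname{Re}t>t_j$. For $k\ge1$ and $0<\eta\le\kappa$, the same estimate gives

$$|\mu_k|,\ |J_k|\le(Ck/\eta)^{Ck}\qquad\text{if }\operatorname{Re}t\ge t_k+\eta,\quad |t-t_k|\le10\kappa. \tag{14}$$

We need a lower bound as well. Take $k$ large, $\tau=k^{-2}$ and $z=\tau r$. Move the contour to the distance $\max(1,-\nu_k)$ from the negative $z$-axis. On it $\rho(r)\ge k^2$, so $e_k=O(1/k)$ by (12). Hankel's formula gives

$$\mu_k(t_k+\tau)=c_ke^{-(t_k+\tau)r_0}\tau^{-\nu_k-1}\Big[\frac1{\Gamma(-\nu_k)}+O\Big(\frac1k\int|z^{\nu_k}e^z|\,|dz|\Big)\Big]. \tag{15}$$

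If $\nu<1$, then $\nu_k\to-\infty$. By Stirling's formula the integral in (15) is at most $C|\nu_k|^{1/2}/\Gamma(-\nu_k)$, so the first term dominates.

If $\nu>1$, the integral is at most $C\,\Gamma(\nu_k+1)$, while $1/|\Gamma(-\nu_k)|=\Gamma(\nu_k+1)|\sin\pi\nu_k|/\pi$. Now $|\sin\pi\nu_k|\ge c$ for at least one of any two consecutive $k$. Indeed, either the step $2\nu-2$ is not an integer, or all $\nu_k$ are half-odd integers.

In both cases, at least one of any two consecutive large $k$ satisfies $|\mu_k(t_k+k^{-2})|\ge(Ck)^{-Ck}$.

Let $I_k=[t_k+\kappa/2,\,t_k+3\kappa/2]$. Consider the region (14) with $\eta=k^{-2}/2$, slit along $I_k$. The harmonic measure of $I_k$ at the point $t_k+k^{-2}$ is at least $ck^{-2}$. The two-constants theorem therefore gives $\max_{I_k}|\mu_k|\ge\exp(-Ck^3\ln k)$.

Since $\mu_k=J_k-J_{k-1}$, one of $J_k$ and $J_{k-1}$ obeys a bound of the same form on $I_k$. If it is $J_{k-1}$, the two-constants theorem transfers the bound to $I_{k-1}$. Thus

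$$\max_{I_k}|J|\ge e^{-k^4}\quad\text{for at least one of any three consecutive large }k. \tag{16}$$

**Proof of (a).** The map $v\mapsto v'+v$ is an isometry of $H^1_0$ into $L^2$. Since $\zeta_0=1$, it takes $V$ onto the span of the exponential functions belonging to $\zeta_1,\dots,\zeta_N$. Put $U=u'+u$. Then $d(V)$ is the supremum of $|\langle U,f\rangle|$ over unit vectors $f$ orthogonal to that span.

The Laplace transform $\hat f$ of such a vector vanishes at $\zeta_1,\dots,\zeta_N$, with multiplicities. Division by the Blaschke product preserves the Hardy space norm, so

$$|\hat f(t)|\le\frac{|B(t)|}{\sqrt{2\operatorname{Re}t}},\qquad B(t)=\prod_{j=1}^N\frac{t-\zeta_j}{t+\zeta_j}.$$

By Parseval's formula,

$$\langle U,f\rangle=\frac1{2\pi i}\int_{\operatorname{Re}t=\kappa/2}G\hat f\,dt,\qquad G(t)=\int_0^\infty Ue^{tr}dr=(1-t)\Big[\int_0^{r_0}ue^{tr}dr+e^{tr_0}F(t)\Big].$$

For some $\theta>0$, the function $U$ is analytic and bounded within a fixed distance of the sector $|\arg r|\le2\theta$. Hence $|U^{(j)}|\le C^{j+1}j!$ in that sector. We rotate the path to $\arg r=\pm2\theta$ and integrate by parts $p$ times. For $\pi/2-\theta\le|\arg t|\le\pi/2$ this gives

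$$|G-G_p|\le\frac{C_0^{p+1}p!}{|t|^{p+1}},\qquad G_p(t)=\sum_{j<p}\frac{U^{(j)}(0)}{(-t)^{j+1}}.$$

Take $p=\lfloor S/(eC_0)\rfloor$. For $|t|\ge S$ the remainder is then at most $Ce^{-p}/|t|$, and $|G_p|\le C/|t|$.

Fix a small $\varepsilon>0$. We deform the line of integration into three pieces: the segments from $\kappa/2$ to $Se^{\pm i\varepsilon}$, the arcs of $|t|=S$ up to $|\arg t|=\pi/2-\theta$, and the outgoing rays in those directions. On the segments and arcs, (13) gives $|G|\le C_\varepsilon e^{C_\varepsilon|t|}$.

On the rays, $G-G_p$ contributes $O(e^{-p})$. The integral of $G_p\hat f$ over the rays can be moved to the arc $|t|=S$, $|\arg t|\le\pi/2-\theta$. On that arc

$$|B|\le\Big|\frac{t-S}{t+S}\Big|^M\le\tan^M\Big(\frac\pi4-\frac\theta2\Big).$$

Since $M/S\to\infty$, the rays and arcs together contribute $O(e^{-cS})$.

On the segments, $|(t-S)/(t+S)|^M\le\exp(-M\operatorname{Re}t/2S)$, which absorbs $e^{C_\varepsilon|t|}$. For the geometric progression we use

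$$\ln\Big|\frac{t+\zeta}{t-\zeta}\Big|=\frac12\ln\frac{\cosh s+\cos\phi}{\cosh s-\cos\phi},\qquad \int_{-\infty}^\infty\frac12\ln\frac{\cosh s+\cos\phi}{\cosh s-\cos\phi}\,ds=\frac{\pi^2}2-\pi\phi, \tag{17}$$

where $s=\ln|\zeta/t|$ and $\phi=|\arg(t/\zeta)|$.

On the segments $\phi\le\varepsilon$, and the integrand decreases with $\phi$. The points $s_j=\ln(\zeta_j/|t|)$ have spacing $(1+o(1))\ln N/N$. They cover an interval whose ends tend to $\pm\infty$, uniformly for $\kappa/2\le|t|\le S$. Comparing the sum over $j$ with the integral (17), we find

$$d(V)\le\exp\Big[-\Big(\frac{\pi^2}2-\pi\varepsilon-o(1)\Big)\frac N{\ln N}\Big]+Ce^{-cS}.$$

Since $\varepsilon$ is arbitrary, (7) gives (4).

**Proof of (b).** We construct a function that is orthogonal to $V$ but not too nearly orthogonal to $u$. We shall use the following forms of the Jensen and Cartan estimates [15].

- Let $\mathcal K$ be a compact subset of a domain $\mathcal O$, and let $\gamma>0$. Suppose that $\Phi$ is analytic in $\mathcal O$, that $|\Phi|\le m$, and that $|\Phi|\ge me^{-a}$ at some point of $\mathcal K$. Then $\Phi$ has at most $Ca$ zeros in $\mathcal K$. Moreover, $|\Phi|\ge me^{-Ca}$ on $\mathcal K\cap\mathbb R$ outside a set of length $\gamma$. Here $C$ depends only on $\mathcal K$, $\mathcal O$ and $\gamma$.
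- A monic polynomial of degree $j$ has modulus at least $(\gamma/4e)^j$ on $\mathbb R$ outside a set of length $\gamma$.

Now let $B$ be the product over all $N+1$ frequencies. It is real on the positive axis, and $|B|\le1$ for $\operatorname{Re}t\ge0$. By (17),

$$\int_0^\infty\ln\frac1{|B(t)|}\,\frac{dt}t\le\frac{\pi^2}2(N+1).$$

Put $n=\lceil N/\ln N\rceil$, $\Lambda=N^{1/7}$ and

$$H(t)=B(t)\Big(\frac t{t+\sqrt\Lambda}\Big)^ne^{-nt/\Lambda},\qquad H_0=\max_{t>0}|H(t)|=|H(x_0)|.$$

At some point of $[\sqrt\Lambda,\Lambda]$ we have $|B|\ge e^{-Cn}$. Hence $H_0\ge e^{-C_1n}$ with an absolute constant $C_1$. The last two factors of $H$ then force $e^{-C_1}\sqrt\Lambda\le x_0\le C_1\Lambda$. The Phragmén-Lindelöf principle in the two quadrants gives

$$|H(t)|\le H_0^{\,1-2|\arg t|/\pi}\le H_0\,e^{C_1n|\arg t|}. \tag{18}$$

Choose an interval $I_k$ that satisfies (16) and lies within $10\kappa$ of $x_0$. Let $x_1$ be its centre, and put

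$$y=\frac{t-x_1}{t+x_1},\qquad \ell=\frac\kappa{8x_1},\qquad \sigma=\frac n{x_0}.$$

The real intervals $I=\{|y|\le\ell\}$ and $I'=\{|y|\le\ell/2\}$ lie in $I_k$, and their lengths are of order one. Note that $k\le C\Lambda$ and that $\sigma\ge n/(C_1\Lambda)\gg\Lambda^5$.

By (18), $|H|\le H_0e^{C\sigma}$ in the disc $|t-x_0|<20\kappa$. By (14) and (16), $J$ has at most $Ck^4$ zeros in $I$. Let $Q(y)$ be the monic polynomial with simple zeros at the sign changes of $J$ in $I$, so that $JQ$ has a constant sign on $I$. We apply Cartan's estimates to $H$, $J$ and $Q$, removing a fifth of $I'$ each time. On a subset of $I'$ of length at least $c$ we then have

$$|H|\ge H_0e^{-C_2\sigma},\qquad |JQ|\ge e^{-\Lambda^5}. \tag{19}$$

Fix an integer $K\ge9(2C_2+1)/\kappa$, and define

$$P(y)=T_{Kn}\Big(\frac{1+\ell^2-2y^2}{1-\ell^2}\Big),$$

where $T_j$ is the Chebyshev polynomial. Then $P\ge1$ on $I$, and $P\ge\frac12e^{Kn\ell}$ on $I'$. For $\operatorname{Re}t\ge0$ we have $|P|\le8^{Kn}$. On the part of the positive axis outside $I$, the argument of $T_{Kn}$ lies in $[-1,1]$. Hence $|P|\le C$ within the distance $n^{-2}$ of that part.

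Let $f$ be the function with Laplace transform

$$\hat f(t)=\frac{H(t)^2P(y)Q(y)}{(1+t)^2}.$$

Then $\|f\|_{L^2}\le e^{Cn}$. Since $\hat f$ contains the factor $B$, the shifted function $f(r-r_0)$, extended by zero to $r<r_0$, is orthogonal to $V$. Therefore

$$e^{Cn}d(V)\ge\Big|\int_{r_0}^\infty u(r)f(r-r_0)\,dr\Big|=\frac1{2\pi}\Big|\int_{\operatorname{Re}t=\kappa/2}F\hat f\,dt\Big|. \tag{20}$$

We move the line to $\operatorname{Re}t=C_3\Lambda$, as (13) permits. This leaves a loop around the cut. We keep the loop at the distance $n^{-2}$ from the real axis, except along $I$, where we press it onto the two banks. On the whole new contour $|F|\le e^{C\Lambda\ln n}$ and $|Q|\le2^{Ck^4}$. There are three contributions.

1. On the vertical line, $|H|^2\le e^{-2C_3n}$. For $C_3$ large in terms of $K$ and $C_1$, this part is at most $H_0^2$.
2. On the loop away from $I$, we have $|H|\le CH_0$ by (18), and $|P|\le C$. This part is at most $H_0^2e^{\Lambda^5}$.
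3. The banks of $I$ give $\pm\int_IJ\hat f\,dt$, and the integrand has a constant sign. By (19) and the choice of $K$, the modulus of this part is at least
$$H_0^2\exp(Kn\ell-2C_2\sigma-2\Lambda^5)\ge H_0^2\exp(\sigma-2\Lambda^5).$$

The third contribution dominates, so the right side of (20) exceeds $H_0^2\ge e^{-2C_1n}$. Thus $d(V)\ge e^{-Cn}$, and (7) gives (5).

**Proof of (c).** We first derive a bound for approximate solutions of (9), by a doubling argument of the kind used in [16]. Let $v$ and $q$ be analytic in the disc $|r-r_*|\le1$, where $|r_*|\ge2$. Suppose that

$$v''=(\kappa^2+q/r)v+\mathcal R,\qquad q''=-2gv^2/r,\qquad |\mathcal R|\le1.$$

We claim that

$$|v(r_*)|\le C|r_*|. \tag{21}$$

Let $r_1$ maximize $(1-|r-r_*|)^2|v(r)|$. Put $\delta=1-|r_1-r_*|$ and $m=|v(r_1)|$, so that $|v(r_*)|\le m\delta^2$. We may assume that $m\ge1$.

For $|r-r_1|\le\delta/2$ we have $|v|\le4m$. The Schwarz and Cauchy inequalities then give $|v|\ge m/2$ and $|v''|\le Cm/\delta^2$ for $|r-r_1|\le\delta/20$. The first equation yields $|q|\le C|r_*|/\delta^2$ there, so $|q''(r_1)|\le C|r_*|/\delta^4$. The second equation now gives $m^2\le C|r_*|^2/\delta^4$, which proves (21).

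Put $f(z)=u(z^2)$, an even Schwartz function. Let $\Theta(\lambda)$ be the $L^2$ norm of its Fourier transform on $|\xi|>\lambda$. We claim that

$$\Theta(\lambda)\ge e^{-C\lambda}\quad\text{for all large }\lambda. \tag{22}$$

Suppose instead that $\lambda^{-1}\ln\Theta(\lambda)\to-\infty$ along a sequence $\lambda\to\infty$. Let $f_\lambda$ be the part of $f$ with $|\xi|\le\lambda$. By the Cauchy-Schwarz inequality, $f-f_\lambda$ and its first four derivatives are $O(\Theta^{1/2})$ on the real axis.

The function $v(r)=f_\lambda(\sqrt r)-f_\lambda(0)$ is entire and vanishes at $0$. On $r\ge0$, it differs from $u$ by $O(\Theta^{1/2})$, and so do its first two derivatives. Define $q$ from $q''=-2gv^2/r$, with the same value and slope at $0$ as in (9). The residual then obeys $|\mathcal R|\le C\Theta^{1/2}(1+r^2)$ for $r\ge0$. Moreover, $\mathcal R(z^2)$ is entire of exponential type at most $3\lambda$. By the Phragmén-Lindelöf principle,

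$$|\mathcal R(z^2)|\le C\,\Theta^{1/2}(1+|z|)^4e^{3\lambda|\operatorname{Im}z|}.$$

So $\mathcal R\to0$ on compact sets. By (21) and Montel's theorem, a subsequence of the functions $v$ converges to an entire function of at most linear growth. This function equals $u$ for $r\ge0$, which is impossible because $u$ decays and is not zero. This proves (22).

Now let all frequencies equal $\omega$, and let $v\in V$ be the best approximation to $u$. Then $v(z^2)$ is $e^{-\omega z^2}$ times a polynomial of degree at most $2N$, and $\|f-v(z^2)\|_{L^2(\mathbb R)}\le Cd(V)$.

For a polynomial $p$ of degree at most $2N$, the $L^2$ norm of $p(x)e^{-x^2/2}$ on $|x|>4\sqrt N$ is at most $Ce^{-cN}$ times its full norm [17]. This applies both to $v(z^2)$ and to its Fourier transform, so

$$C\,d(V)\ge\max\Big\{\|f\|_{L^2(z^2>8N/\omega)},\ \Theta\big(4\sqrt{2\omega N}\big)\Big\}-Ce^{-cN}.$$

For $\omega\ge N^{1/3}$, the first entry is at least $\exp(-CN^{2/3})$ by (11). For $\omega\le N^{1/3}$, the second entry is at least as large by (22). For fixed $\omega$, the second entry is at least $\exp(-C_\omega\sqrt N)$. With (7), this completes the proof of the theorem.

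The results are collected in table 1.

**Table 1.** Error with $N$ basis functions. The two cited entries are general approximation estimates. The other entries are the energy bounds proved above.

| Basis | Upper bound | Lower bound |
|---|---|---|
| One fixed frequency | $e^{-c\sqrt N}$ [6] | $e^{-C\sqrt N}$ |
| One optimized frequency | $e^{-cN^{2/3}}$ [7] | $e^{-CN^{2/3}}$ |
| Arbitrary frequencies | $e^{-(\pi^2-o(1))N/\ln N}$ | $e^{-CN/\ln N}$ |

## III. THE OPERATOR METHOD FOR THE HARTREE-FOCK EQUATION OF HELIUM

For a two-electron ion, the restricted Hartree-Fock energy is twice the minimum of (1) with $g=1$. Helium corresponds to $Z=2$, and we allow any $Z>1$. It is enough to check that $\nu$ is not an integer and that (7) holds.

By weak lower semicontinuity, (1) has a minimizer $u\ge0$ on the ball $\int u^2dr\le1$. Its energy is negative, so $u\neq0$. Hence $u$ is the ground state of its own mean-field operator. The potential of that operator lies strictly below $-(Z-1)/r$, so its lowest eigenvalue satisfies $-\kappa^2/2<-(Z-1)^2/2$. The Lagrange multiplier is therefore non-zero, and $u$ is normalized. Equation (2) holds with

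$$0<\nu=\frac{Z-1}\kappa<1.$$

The upper bound in (7) follows from (8) as before. For the lower bound, the last term of (8) is now non-negative. Also $\mathcal H\ge0$, and zero is a simple isolated eigenvalue of $\mathcal H$. If $v_\perp$ is the component of a normalized $v$ orthogonal to $u$, then

$$\mathcal E[v]-E\ge\langle v,\mathcal Hv\rangle\ge c\|v_\perp\|_{H^1}^2\ge c'\min_\pm\|v\mp u\|_{H^1}^2 .$$

The sign of $g$ played no part in the remaining arguments, and the case $\nu<1$ was included in (15). Consequently, **all three parts of the theorem hold for the Hartree-Fock energy of helium and of every two-electron ion with $Z>1$.** The frequencies in (a) and the constant $\pi^2$ are the same as for the polaron.

## IV. CONCLUSIONS

For the polaron and for helium, the smallest energy error attainable in the spaces (3) is $\exp(-c_NN/\ln N)$, where $\pi^2-o(1)\le c_N\le C$. This order is reached by an explicit basis that requires no optimization and no knowledge of the solution. For large $N$, that basis is more accurate than the one-frequency basis of [1] with any value of $\omega$. Geometric convergence is prevented by the infinite sequence of exponentials $e^{-(2k+1)\kappa r}$ in (11), each multiplied by its own power of $r$.

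Two remarks delimit these results.

(i) The estimates are asymptotic and concern the variational minimum in $V$. They do not address the iteration used to find that minimum, or rounding errors, and no new numerical values are reported. The exact constant in front of $N/\ln N$ remains undetermined.

(ii) The bounds for $d(V)$ did not use the positivity of $u$. They also hold for the wavefunctions of the $2s$, $3s$ and higher polaron states, provided in part (b) that $\nu$ is not an integer. Passing to the energies of those states requires an analogue of (7), which is not proved here.
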